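\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Boltzmann equation with finite cross section]{The Boltzmann equation in a bounded domain for finite-range potentials and general finite cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

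\begin{abstract}
The Boltzmann equation obtained from Newtonian particles with a finite-range force has a finite total cross section, but in general it does not satisfy Grad's angular cutoff assumption. We study this equation in a bounded $C^1$ domain with diffuse reflection. For every nontrivial rotation invariant collision kernel whose total cross section is bounded in an averaged sense, we construct a steady state for slightly non-isothermal walls, and we prove global existence, uniqueness and exponential convergence in weighted $L^\infty$ for data near a Maxwellian. The law of the deflection angle may be any measure, depending measurably on the relative speed. The result applies to finite-range potentials with no sign or monotonicity condition. For bounded smooth potentials we show that the linearized collision operator has no spectral gap and that its integral part is not relatively compact. The proof replaces Grad's kernel estimates by two facts which follow from the geometry of collisions: a pointwise inequality for Gaussian weights, and the absolute continuity of a path after three collisions.
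\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and background}
Apart from hard spheres, the collision kernels produced by forces of finite range differ from the cutoff kernels for which the theory of boundary value problems has been developed. The purpose of this paper is to give a theory which covers both. We consider
\begin{equation}\label{be}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for $x$ in a bounded domain $\Omega\subset\R^3$ with outer normal $n(x)$ and $v\in\R^3$. For $x\in\pa\Omega$ and $n(x)\cdot v\le0$ we impose the diffuse reflection condition
\begin{equation}\label{bc}
F(t,x,v)=M(x,v)\int_{n(x)\cdot w>0}F(t,x,w)\,(n(x)\cdot w)\,dw,
\end{equation}
where
\[
M(x,v)=\frac1{2\pi\Theta(x)^2}\exp\Big(-\frac{|v-U(x)|^2}{2\Theta(x)}\Big).
\]
The wall temperature $\Theta>0$ and the wall velocity $U$ are Borel functions, and $U\cdot n=0$.

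Write $u=v-v_*=r\omega$ with $r=|u|$, and for $\sigma\in\Sp^2$ put
\[
v'=\frac{v+v_*}2+\frac r2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac r2\sigma,\qquad \cos\theta=\omega\cdot\sigma .
\]
With the usual abbreviations $F'=F(v')$, $F_*=F(v_*)$, $F'_*=F(v'_*)$, the collision operator is
\[
Q(F,F)=\int_{\R^3}\int_{\Sp^2}(F'F'_*-FF_*)\,B(v-v_*,d\sigma)\,dv_* .
\]
Under $B(u,d\sigma)$ the azimuth of $\sigma$ around $\omega$ is uniform, and $\theta$ is distributed according to a finite nonnegative measure $b(r,d\theta)$, which is Borel in $r$. The integrand is even in $\sigma$ and vanishes at $\theta=0$. We may therefore suppose, without changing $Q(F,F)$, that $b(r,\cdot)$ is carried by $(0,\pi/2]$. Let $\Lambda(r)$ be its mass, so that $\Lambda(r)/r$ is the total cross section. Our only assumption on the kernel is
\begin{equation}\label{H}
0<\sup_{k=0,1,2,\dots}\ \frac1{(1+k)^3}\int_k^{k+1}\Lambda(r)\,r^2\,dr<\infty .
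\end{equation}
The first inequality says that some collisions take place. The second holds whenever the total cross section is bounded.

The theory near a Maxwellian starts with Grad \cite{Grad} and Ukai \cite{Ukai}. In bounded domains it has been developed for cutoff kernels
\begin{equation}\label{grad}
B=r^\varrho\, b_0(\theta)\,d\sigma,\qquad -3<\varrho\le1,\qquad b_0\ \text{bounded}.
\end{equation}
Guo \cite{Guo} introduced the $L^2$--$L^\infty$ method and obtained exponential decay for hard potentials. Esposito--Guo--Kim--Marra \cite{EGKM} constructed stable steady states for non-isothermal walls. Soft potentials were treated by Liu--Yang \cite{LY} and, for non-isothermal walls, by Duan--Huang--Wang--Zhang \cite{DHWZ}, with sub-exponential rates. For Maxwell's boundary condition we refer to Briant--Guo \cite{BG} and to the recent work of Medina \cite{Med} on hard spheres. All of these works split the linearized operator as $L=\nu-K$ and use pointwise bounds on the integral kernel of $K$, which make $K$ small relative to $\nu$ at large velocities. Non-cutoff power laws were studied by Deng \cite{Deng}, by a method which uses the smoothing effect of the angular singularity.

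The derivation of \eqref{be} from particle dynamics leads to another class of kernels. For finite-range potentials it was carried out for short times by King \cite{King}, Gallagher--Saint-Raymond--Texier \cite{GST} and Pulvirenti--Saffirio--Simonella \cite{PSS}. Recently it was extended in \cite{DJW,OAI} to time intervals on which the kinetic solution keeps a Gaussian bound. The resulting kernels are in general not products. Their differential cross section is typically unbounded, at grazing angles and at rainbow angles. If the potential is bounded and smooth, the whole cross section concentrates at angles $O(r^{-2})$ as $r\to\infty$.

Cutting off the potential instead of the angle was proposed by Cercignani \cite{Cer} in 1967, and the corresponding linearized operator was studied in \cite{Dra,CP}. Levermore--Sun \cite{LS} proved compactness of the gain operators for power laws under a cutoff weaker than Grad's. To our knowledge, however, global well-posedness in a bounded domain has remained open for the kernels of continuous finite-range potentials. We prove it under \eqref{H} alone.

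\subsection{Domain, characteristics and perturbation}
We assume that $\Omega=\{\xi<0\}$ is bounded and connected, with $\xi\in C^1(\R^3)$ and $\nabla\xi\ne0$ on $\{\xi=0\}$. No convexity is required. Put $\CO=\overline\Omega\times\R^3$ and
\[
\gamma_+=\{(x,v)\in\pa\Omega\times\R^3: n\cdot v>0\},\qquad
\gamma_-=\{(x,v)\in\pa\Omega\times\R^3: n\cdot v\le0\}.
\]
The backward exit time is $\tb=0$ on $\gamma_-$, and elsewhere in $\CO$ it is
\[
\tb(x,v)=\inf\{s>0:x-sv\notin\Omega\}\in(0,\infty].
\]
If $\tb<\infty$, then $(x-\tb v,v)\in\gamma_-$. Moreover $|v|\tb\le\operatorname{diam}\Omega$ for $v\neq0$.

Let $|F|_\beta=\sup_{\CO}e^{\beta|v|^2}|F|$. A \emph{mild solution} on $[0,T]$ is a Borel function $F$ on $[0,T]\times\CO$, with $\sup_t|F(t)|_\beta<\infty$ for some $\beta>0$, such that $F(0)=F_0$, \eqref{bc} holds for $t>0$, and at every point
\[
F(t,x,v)=F(t-\tau,x-\tau v,v)+\int_0^\tau Q(F,F)(t-s,x-sv,v)\,ds,\qquad\tau=t\wedge\tb .
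\]
Thus $F$ is absolutely continuous along each characteristic. We denote the derivative along characteristics by $D=\pa_t+v\cdot\nabla_x$. Linear equations are understood in the same way.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $dN_v=\mu(v_*)B(v-v_*,d\sigma)\,dv_*$. Define
\begin{gather*}
\nu(v)=\int dN_v,\qquad Kg=\int(g'+g'_*-g_*)\,dN_v,\qquad L=\nu-K,\\
\Gamma(f,g)=\int(f'g'_*-fg_*)\,dN_v,\qquad
Pg(x)=\sqrt{2\pi}\int_{n\cdot v>0}g(x,v)\,\mu\,(n\cdot v)\,dv .
\end{gather*}
Note that $P1=1$. For $F=\mu(1+g)$ the problem \eqref{be}, \eqref{bc} becomes
\begin{equation}\label{ge}
Dg+Lg=\Gamma(g,g),\qquad g(0)=g_0,\qquad g|_{\gamma_-}=Pg+\zeta\,(1+Pg),
\end{equation}
where $\zeta=M/(\sqrt{2\pi}\mu)-1$. The normalization of $M$ gives
\begin{equation}\label{zeta}
\int_{n\cdot v<0}\zeta\,\mu\,|n\cdot v|\,dv=0 .
\end{equation}

\subsection{Main results}
The mass of $F$ is its integral over $\Omega\times\R^3$. We normalize it to be $|\Omega|$, which amounts to multiplying $b$ by a constant.

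\begin{theorem}\label{main}
Assume \eqref{H} and let $0<\beta<\frac12$. There are $\eps_0,\lambda,C>0$, depending only on $\Omega$, $b$ and $\beta$, such that the following holds if
\[
\delta:=\sup_{\pa\Omega}\big(|\Theta-1|+|U|\big)\le\eps_0 .
\]
There is a stationary mild solution $F_\infty\ge0$ of mass $|\Omega|$ with $|F_\infty-\mu|_\beta\le C\delta$. For every Borel function $F_0\ge0$ of mass $|\Omega|$ with $|F_0-\mu|_\beta\le\eps_0$, the problem \eqref{be}, \eqref{bc} has a unique global mild solution $F$. It is nonnegative, conserves mass, and satisfies
\begin{equation}\label{decay}
|F(t)-F_\infty|_\beta\le Ce^{-\lambda t}\,|F_0-F_\infty|_\beta,\qquad t\ge0 .
\end{equation}
\end{theorem}

In particular $F_\infty=\mu$ when $\delta=0$. By \eqref{decay}, no other nonnegative steady state of mass $|\Omega|$ lies within distance $\eps_0$ of $\mu$.

Now let two particles of unit mass interact through a potential $\Phi(|y|)$ of range one. Let $\theta_\Phi(p,r)\in[0,\pi]$ be the deflection at impact parameter $p$ and relative speed $r$. The measure $b(r,\cdot)$ is the image of $2\pi r\,p\,dp$ on $(0,1)$ under $p\mapsto\min(\theta_\Phi,\pi-\theta_\Phi)$, restricted to $(0,\pi/2]$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu\,dv)$.

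\begin{theorem}\label{pot}
Let $\Phi\not\equiv0$ be bounded below, of class $C^{1,1}_{\rm loc}$ on $(0,1]$, and zero on $[1,\infty)$. Then its kernel satisfies \eqref{H}, so Theorem \ref{main} applies. If moreover $\Phi(|\cdot|)\in C^2(\R^3)$, there is an orthonormal sequence $\phi_k\in C_c^\infty(\R^3)$ in $L^2(\mu\,dv)$ such that, for large $k$,
\[
\langle L\phi_k,\phi_k\rangle\le C/k,\qquad \langle K\phi_k,\phi_k\rangle\ge ck .
\]
In this case $L$ has no spectral gap, $K$ is unbounded, and $\nu^{-1/2}K\nu^{-1/2}$ is not compact.
\end{theorem}

\begin{remark}
Attractive wells and a repulsive singularity at the origin are allowed, so truncated and shifted Lennard-Jones potentials are included. Theorem \ref{main} also covers every nontrivial quantum cross section of bounded total size, and scattering through a single angle $\theta(r)$ with a rate satisfying \eqref{H}. The kernels \eqref{grad} are a special case. We do not treat infinite total cross sections or specular reflection. One step of the proof uses compactness, so $\lambda$ and $\eps_0$ are not explicit.
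\end{remark}

Theorem \ref{pot} shows where the difficulties lie. At large velocities $K$ can be as large as $\nu$, so it cannot be treated as a perturbation. The quadratic term has size $|v|$, while $L$ may give almost no damping. Our substitute for Grad's estimate is
\begin{equation}\label{key}
\int\big(e^{a|v'|^2}+e^{a|v'_*|^2}+e^{a|v_*|^2}\big)\,dN_v\le(\nu(v)+C)\,e^{a|v|^2},\qquad 0<a<\tfrac12 .
\end{equation}
The coefficient of $\nu$ is exactly one. The proof is an explicit computation for each fixed pair $(r,\theta)$, which is why the kernel can be arbitrary. Once \eqref{key} is known, damping of order $|v|$ is obtained from the transport term, by multiplying the weight by a function of $x\cdot v/\jv$. Weights of this kind were used by Deng--Duan \cite{DD} for soft potentials with inflow boundary, and the short exit time of fast particles is also exploited in \cite{DHWZ}. Gaussian barriers for product kernels appear in \cite{GPV}.

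At bounded velocities the difficulty is that $K$ need not have an integral kernel. The double iteration of Vidav \cite{Vid} and Guo \cite{Guo} is then unavailable in its usual form. We dominate $K$ by convolution with a rotation invariant measure and iterate three times. Three jumps, each uniformly distributed on a sphere, give a density in the six-dimensional phase space. A path from the wall to the wall with fewer collisions is handled by a separate change of variables. No estimate for a large number of reflections is needed.

These two steps reduce the problem to an $L^2$ bound. We prove it by contradiction and velocity averaging, following the scheme of \cite{Guo} (see also \cite{LY}). We need no coercivity estimate for $L$, only its null space, which is already determined by a single pair $(r,\theta)$.

Section \ref{pre} contains the estimates on collisions and on the domain. Theorem \ref{main} is proved in Section \ref{dif}, and Theorem \ref{pot} in Section \ref{fin}.

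\subsection{Notations and norms}
\begin{itemize}
\item We put $a=\frac12-\beta\in(0,\frac12)$, $W=e^{a|v|^2}$, $\jv=(1+|v|^2)^{1/2}$ and $\chi_N=\one_{|v|\le N}$. Positive constants $c,C$ may depend on $\Omega,b,a$. They do not depend on the length $T$ of the time interval unless this is indicated.
\item $\|g\|=\sup|g|/W$, the supremum being taken over all the variables of $g$. $X_T$ is the Banach space of Borel functions on $[0,T]\times\CO$ with this norm. $\|\cdot\|_2$ is the norm of $L^2(\Omega\times\R^3,\mu\,dx\,dv)$, and $d\gamma=\mu|n\cdot v|\,dS\,dv$.
\item $K^+g=\int(g'+g'_*+g_*)\,dN_v$ and $[g]=g+g_*-g'-g'_*$. Thus $|Kg|\le K^+|g|$, $K^+1=3\nu$ and $Lg=\int[g]\,dN_v$.
\end{itemize}

\section{Preliminary}\label{pre}

Let $\pi_\theta$ be the rotation invariant probability measure on pairs $(\omega,\sigma)$ of unit vectors forming the angle $\theta$. Then
\begin{equation}\label{polar}
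B(u,d\sigma)\,du=4\pi\,\pi_\theta(d\omega,d\sigma)\,b(r,d\theta)\,r^2dr .
\end{equation}
The measure $\pi_\theta$ is invariant under $(\omega,\sigma)\mapsto(\sigma,\omega)$ and $(\omega,\sigma)\mapsto(-\omega,-\sigma)$. Hence $d\Pi=\mu(v)\,dN_v\,dv$ is invariant under the exchange of primed and unprimed velocities, and under the exchange of the two particles. Each of its four velocity marginals is $\nu\mu\,dv$, and
\begin{equation}\label{sym}
\langle Lf,g\rangle=\frac14\int[f][g]\,d\Pi,\qquad \int\Gamma(f,g)\,\mu\,dv=0 .
\end{equation}
Conservation of energy gives $W'W'_*=WW_*$. In particular $W',W'_*,W_*\le WW_*$.

\begin{lemma}\label{basic}
For $\rho\ge0$ we have
\begin{equation}\label{tail}
\int_{|v_*|\ge\rho}\langle v_*\rangle W_*\,dN_v\le C\jv e^{-c\rho^2}.
\end{equation}
Consequently $\nu\le C\jv$, $K^+W\le C\jv W$ and
\begin{equation}\label{Gam}
\|\jv^{-1}\Gamma(f,g)\|\le C\|f\|\|g\| .
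\end{equation}
For each $N$ we have $\nu_N:=\inf_{|v|\le N}\nu>0$ and
\begin{equation}\label{trunc}
\lim_{R\to\infty}\ \sup_{|v|\le N}K^+\big((1-\chi_R)W\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $a<\frac12$, we have $\langle v_*\rangle W_*\mu_*\le Ce^{-2c|v_*|^2}$ for some $c>0$. Moreover
\[
\int_{\Sp^2}e^{-c|v-r\omega|^2}d\omega
=4\pi e^{-c(r-|v|)^2}\,\frac{1-e^{-4cr|v|}}{4cr|v|}\le\frac{Ce^{-c(r-|v|)^2}}{1+r|v|}.
\]
Separating the cases $r\le2|v|$ and $r>2|v|$ gives $(1+r)^3/(1+r|v|)\le C\jv\langle r-|v|\rangle^3$. Summing \eqref{H} over the intervals $[k,k+1]$, we obtain
\[
\int\Lambda(|v-v_*|)e^{-c|v_*|^2}dv_*\le C\jv\sum_{k\ge0}e^{-c(k-|v|)^2/2}\le C\jv .
\]
This proves \eqref{tail}, and the three consequences follow from $W'W'_*=WW_*$.

For $|v|\le N$ we have $\mu(v-u)\ge c_Ne^{-|u|^2}$, so $\nu_N>0$ by \eqref{H}. If $|v|\le N$ and one of $v',v'_*,v_*$ has length greater than $R$, then $|v_*|\ge R-N$. Hence \eqref{trunc} follows from \eqref{tail}.
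\end{proof}

The next lemma contains \eqref{key}.

\begin{lemma}\label{gauss}
We have
\begin{gather*}
\int W'\,dN_v\le(\nu+C)W,\qquad\int(W_*+W'_*)\,dN_v\le CW,\\
\int|v'-v|\,W'\,dN_v\le C\jv W .
\end{gather*}
\end{lemma}

\begin{proof}
Since $|v'-v|\le|v_*|+|v'_*|$ and $W'=WW_*/W'_*$, we have $|v'-v|W'\le C\langle v_*\rangle W_*W$. This gives the third bound.

Put $\alpha=(1-2a)/10$. By Lemma \ref{basic} it suffices to prove the other two bounds when $|v|^2\ge1/(2\alpha)$. By \eqref{tail}, the region $|v_*|\ge\alpha|v|$ contributes at most $CW$ to each. In the complementary region, since $\theta\le\pi/2$,
\[
|v'_*|\le|v_*|+r\sin(\theta/2)\le\big(0.1+1.1/\sqrt2\big)|v|\le0.9|v| .
\]
That region therefore contributes at most $2\nu e^{0.81a|v|^2}\le CW$ to the second integral.

For the first integral it remains to consider $|r-|v||\le\alpha|v|$. Fix such an $r$, fix $\theta$, and let $s=\sin(\theta/2)$. We have
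\[
\mu_*=\mu(v)\,e^{rv\cdot\omega-r^2/2},\qquad |v'|^2-|v|^2=rv\cdot(\sigma-\omega)+r^2s^2 .
\]
Under $\pi_\theta$, the vector $(1-a)\omega+a\sigma$ is uniformly distributed on the sphere of radius $\kappa=\sqrt{1-q}$, where $q=4a(1-a)s^2\le\frac12$. Therefore
\[
\frac{\int\mu_*W'\,d\pi_\theta}{W\int\mu_*\,d\pi_\theta}
=e^{ar^2s^2}\,\frac{\sinh(\kappa r|v|)}{\kappa\sinh(r|v|)} .
\]
We use $\sinh(\kappa y)\le e^{-(1-\kappa)y}\sinh y$, $1-\kappa\ge q/2$ and $\kappa^{-1}\le e^q\le e^{4as^2}$. The quotient is then at most
\[
\exp\big\{as^2\big(r^2+4-2(1-a)r|v|\big)\big\}.
\]
Since $2(1-a)=1+10\alpha$, we have
\[
r^2-2(1-a)r|v|\le-9\alpha r|v|\le-8\alpha|v|^2\le-4 .
\]
So the quotient is at most one. Integrating with respect to $4\pi b(r,d\theta)r^2dr$, we see that this range of $r$ contributes at most $\nu W$.
\end{proof}

With $d_\Omega=\max_{\overline\Omega}|x|$, define
\[
\psi=2+\frac{x\cdot v}{d_\Omega\jv},\qquad\Psi=\psi W,\qquad
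Y=(v\cdot\nabla_x+\nu)\Psi=\frac{|v|^2}{d_\Omega\jv}W+\nu\Psi .
\]
Then $W\le\Psi\le3W$ and $Y\ge0$ on $\CO$.

\begin{lemma}\label{barrier}
There are $N_0\ge1$ and $\vartheta\in[\frac12,1)$ such that
\[
K^+\Psi\le\vartheta Y\quad\text{and}\quad\jv W\le CY\qquad\text{for }|v|>N_0 .
\]
\end{lemma}

\begin{proof}
We have $|\psi'-\psi|\le2|v'-v|/\jv$. Lemma \ref{gauss} gives
\[
K^+\Psi\le\psi\int W'dN_v+\frac2{\jv}\int|v'-v|W'dN_v+3\int(W_*+W'_*)\,dN_v\le\nu\Psi+CW .
\]
Hence $Y\ge K^+\Psi+\jv W/(2d_\Omega)$ for large $|v|$. Since $K^+\Psi\le C\jv W$, both claims follow.
\end{proof}

At bounded velocities we shall use the following smoothing property.

\begin{lemma}\label{jump}
There is a finite rotation invariant measure $\mathfrak j$ on $\R^3$ such that, for every $R$ and every Borel function $f\ge0$,
\begin{equation}\label{dom}
K^+f(v)\le C_R\int f(v+\eta)\,\mathfrak j(d\eta),\qquad|v|\le R .
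\end{equation}
For each $c>0$, the image of the measure $e^{-c(s_1+s_2+s_3)}ds\,\mathfrak j^{\otimes3}(d\eta)$ on $(0,\infty)^3\times\R^9$ under
\[
(s,\eta)\longmapsto\big(s_1+s_2+s_3,\ (s_2+s_3)\eta_1+s_3\eta_2,\ \eta_1+\eta_2+\eta_3\big)
\]
has a density in $L^1((0,\infty)\times\R^6)$.
\end{lemma}

\begin{proof}
The three jumps
\begin{equation}\label{jumps}
v'-v=\tfrac r2(\sigma-\omega),\qquad v'_*-v=-\tfrac r2(\sigma+\omega),\qquad v_*-v=-r\omega
\end{equation}
depend only on $(u,\sigma)$. Let $\mathfrak j$ be the sum of the images of $e^{-|u|^2/4}B(u,d\sigma)du$ under these maps. It is finite and rotation invariant. It has no atom at the origin because $0<\theta\le\pi/2$. The bound $\mu(v-u)\le C_Re^{-|u|^2/4}$ gives \eqref{dom}.

Thus $\mathfrak j$ is a mixture of uniform measures on spheres of positive radius. Fix $s$ and three such spheres, and put $\tau_1=s_2+s_3$, $\tau_2=s_3$, $\tau_3=0$. Consider the map
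\[
(\eta_1,\eta_2,\eta_3)\longmapsto\Big(\sum\tau_j\eta_j,\ \sum\eta_j\Big)
\]
from the product of the spheres to $\R^6$. If $(k,l)\in\R^6$ is orthogonal to the range of its differential, then $\tau_jk+l=c_j\eta_j$ for some scalars $c_j$. Eliminating $k$ and $l$, we get
\[
(\tau_2-\tau_3)c_1\eta_1+(\tau_3-\tau_1)c_2\eta_2+(\tau_1-\tau_2)c_3\eta_3=0 .
\]
The $\tau_j$ are distinct, and the $\eta_j$ are linearly independent outside a closed null set. There all $c_j$ vanish, so $k=l=0$. The map is thus a local diffeomorphism almost everywhere, and preimages of null sets are null.

Finally, a Borel null set in $\R^7$ has a null section at $s_1+s_2+s_3$ for almost every $s$. Its preimage is therefore null, by Fubini's theorem.
\end{proof}

We next identify the null space of $L$. Collision invariants for restricted sets of collisions were considered by Wennberg \cite{Wen}. Since our set may have Lebesgue measure zero, we give a direct proof.

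\begin{lemma}\label{inv}
If $\phi\in L^1_{\rm loc}(\R^3)$ and $[\phi]=0$ $\Pi$-almost everywhere, then $\phi$ belongs to the span of $1,v_1,v_2,v_3,|v|^2$.
\end{lemma}

\begin{proof}
By \eqref{H}, \eqref{polar} and Fubini's theorem, there are $r>0$ and $\theta\in(0,\pi/2]$ such that
\[
\phi(y+\tfrac r2\omega)+\phi(y-\tfrac r2\omega)=\phi(y+\tfrac r2\sigma)+\phi(y-\tfrac r2\sigma)
\]
for $dy\,d\pi_\theta$-almost every $(y,\omega,\sigma)$. This property is preserved by mollification, and the span is closed in $L^1_{\rm loc}$. We may thus assume that $\phi$ is smooth and that the identity holds for all $y$ and all pairs at angle $\theta$.

Any two points of $\Sp^2$ are joined by finitely many steps of angle $\theta$. So the left side does not depend on $\omega$. Differentiating in $\omega$, we find scalars $\ell(p,q)=\ell(q,p)$ with
\[
\nabla\phi(p)-\nabla\phi(q)=\ell(p,q)(p-q)\qquad\text{whenever }|p-q|=r .
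\]
Adding these relations around an equilateral triangle of side $r$ shows that $\ell$ has the same value on its three sides. Steps of angle $\pi/3$ also connect $\Sp^2$, so $\ell(p,q)$ is independent of $q$. Steps of length $r$ connect $\R^3$, so by symmetry $\ell$ is constant. For the same reason $\nabla\phi(p)-\ell p$ is constant.
\end{proof}

The geometry of $\Omega$ enters through the next lemma.

\begin{lemma}\label{geo}
We have
\[
\varpi(\tau):=\sup_{x\in\pa\Omega}P(W\one_{\tb\le\tau})(x)\longrightarrow0\qquad\text{as }\tau\to0 .
\]
For Borel $f\ge0$,
\begin{equation}\label{chord}
\int_{\gamma_+}\int_0^{\tb}f(x-sv,v)\,ds\,d\gamma=\int_{\Omega\times\R^3}f\mu\,dx\,dv .
\end{equation}
If $f$ is absolutely continuous along characteristics, and $\jv|f|+|Df|$ is bounded by an integrable function of $v$, then Green's formula holds:
\begin{equation}\label{green}
\Big[\int_{\Omega\times\R^3}f\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\int_{\pa\Omega\times\R^3}f\,(n\cdot v)=\int_{t_1}^{t_2}\int_{\Omega\times\R^3}Df .
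\end{equation}
\end{lemma}

\begin{proof}
Let $\eps>0$. By uniform continuity of $\nabla\xi$ there is $\ell>0$ such that $x-s\omega\in\Omega$ whenever $x\in\pa\Omega$, $|\omega|=1$, $n(x)\cdot\omega\ge\eps$ and $0<s<\ell$. Thus on $\gamma_+$ the inequality $\tb\le\tau$ forces $n\cdot v<\eps|v|$ or $|v|\ge\ell/\tau$. Since $|v|W\mu$ is radial and integrable, the first claim follows.

Fix $v\ne0$ and apply the area formula to the projection of $\pa\Omega$ onto $v^\perp$, whose Jacobian is $|n\cdot v|/|v|$. Almost every line parallel to $v$ meets $\pa\Omega$ at finitely many points, all transversally. Its intersection with $\Omega$ is a finite union of chords, each running from an incoming point to an outgoing point. Integration over these chords gives \eqref{chord} and \eqref{green}.
\end{proof}

Last, we quote the velocity averaging lemma in its local form.

\begin{lemma}[\cite{GLPS}]\label{avg}
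Let $\mathcal U\subset\R_t\times\R^3_x$ be open. If $f_k$ and $(\pa_t+v\cdot\nabla_x)f_k$ are bounded in $L^2_{\rm loc}(\mathcal U\times\R^3)$, then for each $\varphi\in C_c^\infty(\R^3)$ the sequence $\int f_k\varphi\,dv$ is relatively compact in $L^2_{\rm loc}(\mathcal U)$.
\end{lemma}

\section{Diffuse reflection boundary value problem}\label{dif}

\subsection{Existence for the linearized equation}
On $[0,T]$ we consider
\begin{equation}\label{lin}
Dg+Lg=S,\qquad g(0)=g_0,\qquad g|_{\gamma_-}=Pg+h .
\end{equation}
The size of the data and of the mass are measured by
\[
\sd=\|g_0\|+\|h\|+\|\jv^{-1}S\|,\qquad \sm=\sup_{t\le T}\Big|\int_{\Omega\times\R^3}g(t)\,\mu\Big| .
\]
Our goal in this and the next two subsections is the following estimate.

\begin{proposition}\label{linprop}
If $\sd<\infty$, then \eqref{lin} has a unique solution $g\in X_T$, and
\begin{equation}\label{linest}
\|g\|\le C_0(\sd+\sm),
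\end{equation}
where $C_0$ does not depend on $T$.
\end{proposition}

Introduce the positive operators
\begin{gather*}
\CI g_0=\one_{t\le\tb}e^{-\nu t}g_0(x-tv,v),\qquad
\CJ h=\one_{t>\tb}e^{-\nu\tb}h(t-\tb,x-\tb v,v),\\
\CT S=\int_0^{t\wedge\tb}e^{-\nu s}S(t-s,x-sv,v)\,ds .
\end{gather*}
They commute with multiplication by functions of $v$, and $\CT\nu\le1$. Problem \eqref{lin} is equivalent to
\begin{equation}\label{duh}
g=\CI g_0+\CJ(Pg+h)+\CT(Kg+S).
\end{equation}
Integration along characteristics also gives
\begin{equation}\label{psi}
\Psi=\CI\Psi+\CJ\Psi+\CT Y .
\end{equation}

\begin{lemma}\label{exist}
If $\sd<\infty$, then \eqref{duh} has a unique solution in $X_T$.
\end{lemma}

\begin{proof}
Since $\jv(t\wedge\tb)\le T+\operatorname{diam}\Omega$, the terms containing $g_0$, $h$ and $S$ lie in $X_T$. Let $A=12\,PW$, which is a constant, and put
\[
\Xi=e^{\kappa t}\big(\Psi+Ae^{-\kappa\tb}\big).
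\]
By Lemma \ref{geo}, $Pe^{-\kappa\tb}\le\frac14$ for large $\kappa$. Then $P\Xi\le\frac12Ae^{\kappa t}\le\vartheta\,\Xi$ on $\gamma_-$.

The quantity $t-\tb$ is constant along characteristics, so $(D+\nu)\Xi\ge e^{\kappa t}(\kappa W+Y)$. By Lemmas \ref{basic} and \ref{barrier}, at all velocities
\[
K^+\Xi\le e^{\kappa t}(K^+\Psi+3A\nu)\le e^{\kappa t}(\vartheta Y+CW),
\]
with $C$ independent of $\kappa$. For large $\kappa$ we conclude that
\[
\CJ P\Xi+\CT K^+\Xi\le\vartheta\big(\CJ\Xi+\CT(D+\nu)\Xi\big)\le\vartheta\,\Xi .
\]
Thus $\CJ P+\CT K$ is a contraction for the norm $\sup|g|/\Xi$, which is equivalent to the norm of $X_T$.
\end{proof}

For a solution of \eqref{lin} we write from now on
\[
z=Pg,\qquad H=\|g\|,\qquad E=\sup_{t\le T}\|g(t)\|_2,\qquad Z=\sup_{[0,T]\times\pa\Omega}|z| .
\]
Clearly $Z\le CH$. In Lemmas \ref{l2}--\ref{wall} we assume $a<\frac14$, so that also $E\le CH$.

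\subsection{$L^2$ estimate for the linearized equation}

\begin{lemma}\label{l2}
For every $\eps>0$ there is $C_\eps$ such that $E\le\eps H+C_\eps(\sd+\sm)$.
\end{lemma}

\begin{proof}
If not, there are solutions $g_k$ on intervals $[0,T_k]$ with
\[
H_k=1,\qquad E_k>\eps,\qquad \sd_k+\sm_k\to0 .
\]

\smallskip\noindent\emph{Step 1. Choice of a time window.}
Put $e_k(t)=\|g_k(t)\|_2^2$ and
\[
\mathcal D_k(t)=\frac12\int_\Omega\int[g_k]^2\,d\Pi\,dx+\int_{\gamma_+}|g_k-z_k|^2\,d\gamma .
\]
Apply \eqref{green} to $g_k^2\mu$. Using \eqref{sym} and the identity
\[
\int_{\gamma_+}g_k^2\,d\gamma-\int_{\gamma_-}z_k^2\,d\gamma=\int_{\gamma_+}|g_k-z_k|^2d\gamma,
\]
we get
\begin{equation}\label{energy}
\Big|e_k(t_2)-e_k(t_1)+\int_{t_1}^{t_2}\mathcal D_k\Big|\le C\sd_k(t_2-t_1).
\end{equation}
Let $t_k$ be a maximum point of the continuous function $e_k$. Since $\eps^2<e_k(t_k)\le C\sd_k(1+t_k)$, we have $t_k\to\infty$. Translate $[t_k-1,t_k]$ to $[0,1]$. Then $e_k(1)\ge e_k(0)$, and \eqref{energy} yields
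\begin{equation}\label{window}
\int_0^1\mathcal D_k\to0,\qquad\liminf_k\int_0^1e_k\ge\eps^2 .
\end{equation}

\smallskip\noindent\emph{Step 2. The weak limit vanishes.}
Along a subsequence, $g_k/W\rightharpoonup g/W$ and $z_k\rightharpoonup z$ weakly-$*$ in $L^\infty$ on this window. The map $\phi\mapsto[\phi]$ is bounded from $L^2(\nu\mu\,dv)$ to $L^2(\Pi)$. Hence $[g]=0$, and Lemma \ref{inv} gives
\[
\one_\Omega\, g=\mathsf a(t,x)+\mathsf b(t,x)\cdot v+\mathsf c(t,x)|v|^2 ,
\]
with bounded coefficients which vanish outside $\Omega$.

Apply \eqref{green} to $g_k\varphi$ with $\varphi\in C_c^\infty((0,1)\times\R^6)$. The collision term involves $\int Lg_k\,\varphi\,dv=\int[g_k]\varphi\mu^{-1}d\Pi$ and tends to zero by \eqref{window}. Also $g_k-z_k\to0$ in $L^2(dt\,d\gamma)$: on $\gamma_+$ this follows from \eqref{window}, and on $\gamma_-$ the difference is $h_k$. Therefore
\[
(\pa_t+v\cdot\nabla_x)\big(\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2\big)=-z\,(n\cdot v)\,dS
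\]
as distributions on $(0,1)\times\R^6$.

We compare powers of $v$. The cubic terms give $\nabla_x\mathsf c=0$ in $\R^3$, so $\mathsf c=0$ by compactness of the support. The quadratic terms then give $\pa_{x_i}\mathsf b_i=0$ for each $i$, so $\mathsf b=0$. The linear terms give $\nabla_x\mathsf a=0$ in $\Omega$. Since $\Omega$ is connected and $\sm_k\to0$, we obtain $g=0$.

\smallskip\noindent\emph{Step 3. Strong convergence.}
Choose $R$ with $\Lambda_R:=\int_{|u|\le R}\Lambda(|u|)\,du>0$. Take the images of $\one_{|u|\le R}B(u,d\sigma)du$ under the three maps \eqref{jumps}, and let $\mathfrak n$ be their sum with signs $+,+,-$. Then
\[
\Lambda_Rg_k-\mathfrak n*_vg_k=\int_{|u|\le R}\int_{\Sp^2}[g_k]\,B(u,d\sigma)\,du .
\]
Fix $N$ and let $\mathcal U_N=(0,1)\times\Omega\times\{|v|\le N\}$. The product $\mu\mu_*$ is bounded below for $|v|\le N$ and $|u|\le R$. By the Cauchy--Schwarz inequality and \eqref{window}, the right side tends to zero in $L^2(\mathcal U_N)$.

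The measure $\mathfrak n$ is compactly supported, rotation invariant and has no atom at the origin. Hence
\[
\widehat{\mathfrak n}(y)=\int\frac{\sin(|y||\eta|)}{|y||\eta|}\,\mathfrak n(d\eta)\longrightarrow0\qquad\text{as }|y|\to\infty .
\]
If $\mathfrak n_\rho\in C_c^\infty$ is its mollification at scale $\rho\le1$, then $\sup|\widehat{\mathfrak n}-\widehat{\mathfrak n}_\rho|\to0$ as $\rho\to0$. By Plancherel's theorem applied to $\chi_{N+R+1}g_k$, the function $(\mathfrak n-\mathfrak n_\rho)*g_k$ is small in $L^2(\mathcal U_N)$, uniformly in $k$.

Both $g_k$ and $Dg_k$ are uniformly bounded on bounded sets. For fixed $\rho$ and $v$, Lemma \ref{avg} and Step 2 show that $(\mathfrak n_\rho*g_k)(\cdot,\cdot,v)\to0$ in $L^2((0,1)\times\Omega)$. By dominated convergence, $\mathfrak n_\rho*g_k\to0$ in $L^2(\mathcal U_N)$.

It follows that $g_k\to0$ in $L^2(\mathcal U_N)$ for every $N$. Since $|g_k|\le W\in L^2(\mu\,dv)$, we get $\int_0^1e_k\to0$. This contradicts \eqref{window}.
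\end{proof}

\subsection{$L^\infty$ estimate for the linearized equation}
We first follow a backward path until it has either reached the wall or undergone three collisions.

\begin{lemma}\label{expand}
Given $\eps>0$ and $N\ge1$, there are $R\ge N$ and $C_{\eps,N}$ such that, with $\CA=\chi_R\CT K^+\chi_R$,
\begin{equation}\label{exp}
\chi_N|g|\le\eps H+C_{\eps,N}(\sd+E)+\sum_{j=0}^2\CA^j(\chi_R\CJ|z|).
\end{equation}
The last sum is at most $13Z$.
\end{lemma}

\begin{proof}
Since $K^+1=3\nu$, we have $\CA1\le3$, which proves the last assertion. By \eqref{trunc} we can choose $N=N_1<N_2<N_3<N_4=R$ such that
\[
\chi_{N_i}\CT K^+\big((1-\chi_{N_{i+1}})W\big)\le\eps/26,\qquad i=1,2,3 .
\]
Then \eqref{duh} and $\nu_R>0$ give
\[
\chi_{N_i}|g|\le C_R\sd+\frac\eps{26}H+\chi_R\CJ|z|+\CA(\chi_{N_{i+1}}|g|).
\]
Substituting these three inequalities into each other, we obtain
\[
\chi_N|g|\le C_R\sd+\frac\eps2H+\sum_{j=0}^2\CA^j(\chi_R\CJ|z|)+\CA^3|g| .
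\]

Let $f$ be $\chi_R|g|$ on $[0,T]\times\Omega\times\R^3$ and zero elsewhere. By \eqref{dom} and Lemma \ref{jump} with $c=\nu_R$,
\[
\CA^3|g|(t,x,v)\le\int\mathsf p(\tau,y,\eta)\,f(t-\tau,x-\tau v-y,v+\eta)\,d\tau\,dy\,d\eta ,
\]
where $0\le\mathsf p\in L^1((0,\infty)\times\R^6)$ does not depend on $(t,x,v)$ or on $T$. Since $f\le e^{aR^2}H$, we can choose $m$ so large that the set where $\mathsf p>m$ or $\tau>m$ contributes at most $\eps H/2$. The remaining set contributes at most $m^2\sup_t\|f(t)\|_{L^1}\le C_Rm^2E$.
\end{proof}

\begin{lemma}\label{wall}
For every $\eps>0$ there is $C_\eps$ such that $Z\le\eps H+C_\eps(\sd+E)$.
\end{lemma}

\begin{proof}
Extend $z$ by zero to negative times and put
\[
Z_1=\sup_{t\le T}\int_{t-1}^t\int_{\pa\Omega}|z|\,dS\,ds .
\]

\smallskip\noindent\emph{Step 1. Estimate of $Z_1$.}
Let $0<\tau_1<1$. If $(x,v)\in\gamma_+$, $t\wedge\tb>\tau_1$ and $0<s<\tau_1$, the equation gives
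\[
|g(t,x,v)|\le|g(t-s,x-sv,v)|+C\tau_1(H+\sd)\jv W .
\]
Average in $s$, integrate with respect to $d\gamma\,dt$, and use \eqref{chord}. On the remaining set $t\wedge\tb\le\tau_1$ use $|g|\le HW$. This yields
\begin{equation}\label{trace}
Z_1\le C\big(\tau_1+\varpi(\tau_1)\big)H+C\sd+C\tau_1^{-1}E .
\end{equation}

\smallskip\noindent\emph{Step 2. Paths from the wall to the wall.}
Choose $N$ with $P((1-\chi_N)W)\le\eps$ and apply $P$ to \eqref{exp}. We obtain
\begin{equation}\label{zest}
|z(t,x)|\le2\eps H+C_\eps(\sd+E)+\sum_{j=0}^2I_j,\qquad I_j=P\CA^j(\chi_R\CJ|z|)(t,x).
\end{equation}
Insert \eqref{dom} into $I_j$. The resulting integral is over paths that leave $x$ backwards with velocity $v$, make jumps $\eta_1,\dots,\eta_j$ at backward times $0<s_1<\dots<s_j$, and first return to the wall at a point $y$ and a backward time $\tau$. The last velocity is $w=v+\sum\eta_i$. The density of $P$ is bounded, so
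\[
I_j\le C_R\int\one_{|v|\le R,\,|w|\le R}\,e^{-\nu_R\tau}|z(t-\tau,y)|\,dv\,ds\,\mathfrak j^{\otimes j}(d\eta),
\]
the integral being restricted to such paths. Their endpoint is
\begin{equation}\label{virtual}
y=x-\tau v-\sum_i(\tau-s_i)\eta_i=\bar x-\tau w,\qquad \bar x=x+\sum_is_i\eta_i .
\end{equation}

Let $0<\tau_0<1$. The paths with $\tau\le\tau_0$ contribute at most $\varpi(\tau_0)Z$ to $I_0$, directly from the definition of $I_0$. They contribute at most $C_R\tau_0Z$ to $I_1$ and $I_2$, since $s_j<\tau$.

For the paths with $\tau>\tau_0$, fix $(s,\eta)$ and integrate first in $v$, or equivalently in $w$. The point $\bar x$ is then fixed. By \eqref{virtual}, $w$ is the image of $(\tau,y)$ under the $C^1$ map
\[
(0,\infty)\times\pa\Omega\ni(\tau,y)\longmapsto(\bar x-y)/\tau .
\]
Its Jacobian is $|n(y)\cdot w|/\tau^3\le R/\tau_0^3$. By the area formula, the integral in $v$ is at most
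\[
R\tau_0^{-3}\int_{s_j}^\infty e^{-\nu_R\tau}\int_{\pa\Omega}|z(t-\tau,y)|\,dS(y)\,d\tau\le C_R\tau_0^{-3}e^{-\nu_Rs_j}Z_1 ,
\]
where $s_0=0$. This bound is integrable in $(s,\eta)$. Hence
\[
I_0+I_1+I_2\le C_R\big(\tau_0+\varpi(\tau_0)\big)H+C_R\tau_0^{-3}Z_1 .
\]
Insert this and \eqref{trace} into \eqref{zest}. Choosing first $\tau_0$ and then $\tau_1$ small, we get $Z\le4\eps H+C_\eps(\sd+E)$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[The proof of Proposition \ref{linprop}]
By Lemma \ref{exist}, only \eqref{linest} remains.

\smallskip\noindent\emph{Case 1: $a<\frac14$.}
Let $H'=\sup|g|/\Psi$ and $G=\sup\chi_{N_0}|g|$. For $|v|>N_0$, the formula \eqref{duh}, Lemma \ref{barrier} and \eqref{psi} give
\[
|g|\le\sd\,\CI\Psi+(Z+\sd)\CJ\Psi+(\vartheta H'+C\sd)\CT Y\le(\vartheta H'+Z+C\sd)\Psi .
\]
For $|v|\le N_0$ we have $|g|\le G\Psi$. Since $\vartheta<1$ and $H\le3H'$, it follows that
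\[
H\le C(\sd+Z+G).
\]
We now apply three lemmas in turn, each time with $\eps$ so small that the multiple of $H$ is absorbed on the left. Lemma \ref{expand} with $N=N_0$ gives $H\le C(\sd+E+Z)$. Lemma \ref{wall} gives $H\le C(\sd+E)$. Lemma \ref{l2} gives \eqref{linest}.

\smallskip\noindent\emph{Case 2: $\frac14\le a<\frac12$.}
Let $\chi=\chi_{N_0}$. By Lemma \ref{barrier} and \eqref{psi}, the operator $(1-\chi)\CT K$ has norm at most $\vartheta$ for $\sup|\cdot|/\Psi$. So the equation
\[
g^{(1)}=(1-\chi)\big\{\CI g_0+\CJ h+\CT(Kg^{(1)}+S)\big\}
\]
has a solution with $\|g^{(1)}\|\le C\sd$. The difference $g^{(2)}=g-g^{(1)}$ solves \eqref{lin} with $g_0$, $h$, $S$ replaced by
\[
\chi g_0,\qquad \chi h+Pg^{(1)},\qquad \chi(S+Kg^{(1)}).
\]
These functions are bounded by $C\sd$ without any weight, and the mass of $g^{(2)}$ is at most $\sm+C\sd$ in absolute value. By existence with the exponent $\frac18$ and uniqueness with the exponent $a$, the function $e^{-|v|^2/8}g^{(2)}$ is bounded. Case 1 then gives $|g^{(2)}|\le C(\sd+\sm)e^{|v|^2/8}$, and \eqref{linest} follows.
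\end{proof}

\subsection{Nonlinear existence}
Uniqueness and positivity will both follow from the next lemma. To absorb the factor $\jv$ in \eqref{Gam}, we let the velocity weight depend on time, so that its time derivative acts as an additional damping. This device is familiar from short-time existence theory \cite{GST}, and it is used for boundary value problems in \cite{LY}.

\begin{lemma}\label{zero}
Let $0\le f\in X_T$ be absolutely continuous along characteristics, with $f(0)=0$. Suppose that for some constant $A$
\[
Df\le A\int\big(f'W'_*+W'f'_*+fW_*+Wf_*\big)\,dN_v,\qquad f|_{\gamma_-}\le AW\,Pf .
\]
Then $f=0$.
\end{lemma}

\begin{proof}
Let $0<t_0\le(1-2a)/4$ and $W_t=e^{(a+t)|v|^2}$. Let $J$ and $J_b$ be the suprema of $f/W_t$ and $Pf$ over $t\le t_0$. By conservation of energy, and by Lemma \ref{basic} with the exponent $a+(1-2a)/4<\frac12$, we have $Df\le CAJ\jv W_t$. Moreover
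\[
\int_0^t\jv W_{t-s}\,ds\le\jv\min(t,|v|^{-2})\,W_t\le2\sqrt{t_0}\,W_t .
\]
Consequently
\[
f\le AJ_b\,W\one_{\tb\le t_0}+CA\sqrt{t_0}\,J\,W_t .
\]
Applying $P$ gives $J_b\le A\varpi(t_0)J_b+CA\sqrt{t_0}J$. For small $t_0$ we deduce first $J_b\le C_A\sqrt{t_0}J$ and then $J\le C_A\sqrt{t_0}J$. So $J=0$ if $t_0$ is small enough. The choice of $t_0$ does not depend on $f$, and we repeat the argument on successive intervals.
\end{proof}

\begin{proof}[The proof of existence, uniqueness and positivity in Theorem \ref{main}]
For small $\delta$, the derivatives of $M$ with respect to $(\Theta,U)$ are bounded by $C\mu W$. Hence $\|\zeta\|\le C\delta$. The function $g_0=F_0/\mu-1$ satisfies $\|g_0\|\le C\eps_0$ and $\int g_0\mu=0$.

Given $f$ on $[0,\infty)\times\CO$ with $\|f\|<\infty$, let $\mathcal Nf$ be the solution of \eqref{lin} with
\[
S=\Gamma(f,f),\qquad h=\zeta(1+Pf).
\]
By \eqref{green}, \eqref{sym} and \eqref{zeta}, we have $\sm=0$ for this solution. Proposition \ref{linprop} and \eqref{Gam} give, on the whole half-line,
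\begin{gather*}
\|\mathcal Nf\|\le C_1\big(\|g_0\|+\delta+\delta\|f\|+\|f\|^2\big),\\
\|\mathcal Nf-\mathcal N\tilde f\|\le C_1\big(\delta+\|f\|+\|\tilde f\|\big)\|f-\tilde f\| .
\end{gather*}
If $\eps_0$ is small, $\mathcal N$ is a contraction on the ball of radius $2C_1(\|g_0\|+\delta)$. Its fixed point solves \eqref{ge} and satisfies
\begin{equation}\label{small}
\|g\|\le2C_1(\|g_0\|+\delta),\qquad\int_{\Omega\times\R^3}g(t)\,\mu=0 .
\end{equation}

For any mild solution $F$, the quotient $\varphi=F/\mu$ satisfies
\[
D\varphi=\Gamma(\varphi,\varphi),\qquad\varphi|_{\gamma_-}=(1+\zeta)P\varphi,
\]
where $0\le1+\zeta\le CW$. Two such quotients on $[0,T]$ belong to $X_T$ after increasing $a<\frac12$ if necessary. If they have the same initial value, Lemma \ref{zero} applies to the absolute value of their difference. This proves uniqueness.

For positivity let $f=\max(-\varphi,0)$. The chain rule along characteristics gives
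\[
Df=\one_{\varphi<0}\int(\varphi\varphi_*-\varphi'\varphi'_*)\,dN_v
\le\int\big(f|\varphi_*|+f'|\varphi'_*|+|\varphi'|f'_*\big)\,dN_v .
\]
Also $f\le(1+\zeta)Pf$ on $\gamma_-$, and $f(0)=0$. Lemma \ref{zero} shows that $F\ge0$.
\end{proof}

\subsection{Steady state and nonlinear exponential decay}

\begin{proof}[The end of the proof of Theorem \ref{main}]
Let $g$ and $\tilde g$ be global solutions of \eqref{ge} with zero mass and with norms at most $C\eps_0$, as in \eqref{small}. The function $f=e^{\lambda t}(g-\tilde g)$ has zero mass and solves \eqref{lin} with
\[
S=\lambda f+\Gamma(f,g)+\Gamma(\tilde g,f),\qquad h=\zeta Pf .
\]
On each interval $[0,T]$, Proposition \ref{linprop} gives
\[
\|f\|\le C_0\|f(0)\|+C_0(\lambda+C\eps_0)\|f\| .
\]
Take $\lambda=1/(4C_0)$ and $\eps_0$ small. Then
\begin{equation}\label{contr}
\|g(t)-\tilde g(t)\|\le2C_0e^{-\lambda t}\|g(0)-\tilde g(0)\|,\qquad t\ge0 .
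\end{equation}

Let $\bar g$ be the solution with zero initial value, so that $\|\bar g\|\le2C_1\delta$. Applying \eqref{contr} to $\bar g$ and $\bar g(s+\cdot)$, we find
\[
\|\bar g(t+s)-\bar g(t)\|\le C\delta e^{-\lambda t}\qquad\text{for all }s\ge0 .
\]
Thus $\bar g(t)$ converges in norm to a function $g_\infty\ge-1$ with zero mass and $\|g_\infty\|\le2C_1\delta$. Letting $s\to\infty$ in the mild formulation for $\bar g(s+\cdot)$, and using \eqref{Gam}, we see that $g_\infty$ is a stationary solution of \eqref{ge}.

Put $F_\infty=\mu(1+g_\infty)$. Since $|\mu g|_\beta=(2\pi)^{-3/2}\|g\|$, the estimate \eqref{contr} with $\tilde g=g_\infty$ is \eqref{decay}.
\end{proof}

\section{Potentials of finite range}\label{fin}

\begin{proof}[The proof of Theorem \ref{pot}]
After time is multiplied by $r$, the relative position of the two particles satisfies
\begin{equation}\label{newton}
\ddot y=-2r^{-2}\nabla_y\Phi(|y|).
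\end{equation}
It enters the unit ball at $(-\sqrt{1-p^2},p,0)$ with velocity $e_1$. For $p>0$ it stays away from the origin, because $\Phi$ is bounded below and the angular momentum is not zero. It leaves the ball unless $p^2$ is a critical value of the $C^1$ function $\rho\mapsto\rho^2(1-4\Phi(\rho)/r^2)$. By Sard's theorem, $\theta_\Phi(p,r)$ is therefore defined for almost every $p$.

\smallskip\noindent\emph{Step 1. Verification of \eqref{H}.}
By definition $\Lambda(r)\le\pi r$. For a lower bound put
\[
V(p)=\int_\R\Phi\big(\sqrt{p^2+s^2}\big)\,ds .
\]
This function is continuous on $(0,\infty)$, of class $C^1$ on $(0,1)$, and zero on $[1,\infty)$. If $V'$ vanished identically on $(0,1)$, we would have $V=0$, and hence
\[
0=\int_\R V\big(\sqrt{p^2+s^2}\big)\,ds=2\pi\int_p^\infty\Phi(\rho)\rho\,d\rho\qquad\text{for all }p>0 .
\]
This would force $\Phi=0$. So $|V'|\ge c$ on some compact interval $I\subset(0,1)$ of positive length.

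For $p\in I$ and large $r$, the solution of \eqref{newton} stays within $O(r^{-2})$ of the straight chord in the $C^1$ norm, and it leaves the ball transversally. Integrating \eqref{newton}, we find that at the exit
\[
\dot y_1=1+O(r^{-2}),\qquad\dot y_2=-2r^{-2}V'(p)+O(r^{-4}).
\]
Hence $0<\theta_\Phi(p,r)<\pi/2$ for all $p\in I$, and $\Lambda(r)\ge cr$ for large $r$. This proves \eqref{H}. It also shows that $\nu(v)\ge c|v|$ for large $|v|$.

\smallskip\noindent\emph{Step 2. Absence of a gap and of compactness.}
Assume $\Phi(|\cdot|)\in C^2(\R^3)$. Then $|\ddot y|\le Cr^{-2}$ everywhere. For large $r$ every trajectory crosses the ball in time at most $4$, so $\theta_\Phi\le Cr^{-2}$. Consequently all collisions satisfy
\begin{equation}\label{kick}
|v'-v|=|v'_*-v_*|=r\sin(\theta/2)\le C\langle r\rangle^{-1}.
\end{equation}

Take $f\in C_c^\infty(\{|v|<1\})$ with $\int f^2\,dv=1$, and put $f_k=f(\cdot-2ke_1)$ and $\phi_k=\mu^{-1/2}f_k$. The $\phi_k$ have disjoint supports and are orthonormal in $L^2(\mu\,dv)$. By \eqref{kick},
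\[
\sqrt{\mu\mu_*}\,|\phi_k'-\phi_k|=\big|f_k'\sqrt{\mu'_*}-f_k\sqrt{\mu_*}\big|
\le C\langle r\rangle^{-1}\mu_*^{1/4}\,\one_{|v-2ke_1|\le C} .
\]
Using \eqref{sym}, the symmetry of $\Pi$ and $\Lambda(r)\le\pi r$, we obtain
\[
\langle L\phi_k,\phi_k\rangle\le\int(\phi'_k-\phi_k)^2d\Pi
\le C\int_{|v-2ke_1|\le C}\int_{\R^3}\frac{\mu_*^{1/2}}{\langle v-v_*\rangle}\,dv_*\,dv\le\frac Ck .
\]
By Step 1, $\langle\nu\phi_k,\phi_k\rangle\ge ck$ for large $k$. Since $K=\nu-L$, the lower bound for $\langle K\phi_k,\phi_k\rangle$ follows, and $K$ is unbounded.

The null space of $L$ is finite-dimensional by Lemma \ref{inv}, and $\phi_k\rightharpoonup0$. So $L$ has no spectral gap. Finally, the functions $\nu^{1/2}\phi_k/\langle\nu\phi_k,\phi_k\rangle^{1/2}$ are orthonormal, and the quadratic form of $\nu^{-1/2}K\nu^{-1/2}$ tends to $1$ along them. This operator is therefore not compact.
\end{proof}

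\end{document}
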